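\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{KeyLemma}{Key Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\goodbreak\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}.}{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}.}{\goodbreak\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ca}{C^{1+\alpha(\cdot)}}
\newcommand{\bl}{\bar\lambda}

\begin{document}
\title{The regularity threshold for the non-hyperbolicity of irrational invariant curves of twist maps}
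\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every irrational number $\rho$ we attach an explicit sequence $(Q_j)$ that grows at least like a tower of exponentials. Given a non-increasing function $\alpha$, we consider the symplectic twist maps whose derivative has H\"older exponent $\alpha(s)$ at the scale $e^{-s}$. Our main result is

\smallskip\noindent
{\sc theorem:} {\em the invariant curves with rotation number $\rho$ of these maps all have zero Lyapunov exponents if and only if $\sum_j\alpha(Q_j)=\infty$.}

\smallskip\noindent
We also show that:
\begin{enumerate}
\item the theorem of Arnaud and Berger extends below the H\"older classes for each fixed $\rho$, but a concave modulus of continuity that works for all $\rho$ must be H\"older;
\item for every $\rho$, some twist map with Dini continuous derivative has an invariant curve that is conjugated to the rotation by $\rho$ and carries a hyperbolic measure;
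\item the same series decides whether the curves are $C^1$ almost everywhere, and whether periodic orbits with exponentially large residues rule out an invariant curve, as Greene's criterion predicts.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of G.~D.~Birkhoff \cite{Bir}, an essential curve invariant under a positive symplectic twist map\footnote{the definitions are collected in subsection \ref{ssdef}} (PSTM) of the annulus $\A=\T\times\R$ is a Lipschitz graph. When its rotation number is irrational, the curve carries exactly one invariant probability. The Lyapunov exponents of this measure vanish for the K.A.M. curves. On the other hand, an invariant curve with a rational rotation number may consist of saddle connections. M.-C.~Arnaud asked in \cite{A2} whether an irrational curve can be hyperbolic too. The answer is negative when the derivative is H\"older.

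\begin{theo}[Arnaud--Berger, \cite{AB}]
Let $f$ be a $C^{1+a}$ diffeomorphism of a surface, $a>0$. Every ergodic hyperbolic measure carried by an invariant Jordan curve is periodic. In particular, the irrational invariant curves of a $C^{1+a}$ PSTM have zero exponents.
\end{theo}

Arnaud and Berger derived three consequences: such a curve is $C^1$ almost everywhere for its invariant measure, no orbit outside the curve approaches it exponentially fast, and one half of the residue criterion of J.~M.~Greene \cite{Gre,Mac} is true.

Their proof uses Pesin theory, which fails for $C^1$ maps \cite{Pu,BCS}. In fact the statement itself fails for $C^1$ maps. For every irrational rotation number, L.~Wang \cite[Theorem 7]{W} recently obtained from the almost Mathieu operator a $C^1$ PSTM with an invariant curve whose measure is hyperbolic. The dynamics on his curve is that of a Denjoy counter-example. Earlier, A.~Avila and B.~Fayad \cite{AF} had built a $C^1$ PSTM with a non-differentiable invariant curve on which the dynamics is minimal. This leaves the following questions.

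\begin{ques}\label{Q1}
Where, between $C^1$ and $C^{1+a}$, do the hyperbolic irrational curves disappear? Does the answer depend on the rotation number?
\end{ques}

\begin{ques}\label{Q2}
Can a curve with minimal dynamics carry a hyperbolic measure?
\end{ques}

To answer them, we let the H\"older exponent depend on the scale.

\begin{defin}
A {\em gauge} is a non-increasing function $\alpha:[1,\infty)\to[0,1]$. A map $f$ is of class $\Ca$ if it is $C^1$ and if, locally in smooth charts, there is a constant $C$ such that
$$\forall s\ge1,\qquad |x-y|\le e^{-s}\ \Longrightarrow\ \|Df(x)-Df(y)\|\le Ce^{-s\alpha(s)}.$$
\end{defin}

The constant gauges give the classes $C^1$ and $C^{1+a}$. More generally, if $\omega$ is a modulus of continuity such that $\log\omega(t)/\log t$ decreases as $t$ decreases to $0$, then $C^{1,\omega}$ is one of these classes.

For an irrational $\rho$, we denote by $\|k\rho\|$ the distance from $k\rho$ to $\Z$ and we put
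$$\Psi(N)=\max_{1\le k\le N}\frac1{\|k\rho\|},\qquad Q_0=1,\qquad Q_{j+1}=\Psi\big(e^{Q_j}\big).$$

\begin{thm}\label{thmain}
Let $\rho$ be irrational and let $\alpha$ be a gauge. In {\rm (b)--(d)}, $f$ ranges over the PSTM of class $\Ca$, $\gamma$ ranges over the essential invariant curves of $f$ with rotation number $\rho$, and $\mu$ is the invariant probability on $\gamma$. The following assertions are equivalent.
\begin{enumerate}
\item[\rm(a)] $\sum_{j}\alpha(Q_j)=\infty$.
\item[\rm(b)] For all $f$ and $\gamma$, the Lyapunov exponents of $\mu$ are zero.
\item[\rm(c)] For all $f$ and $\gamma$, the curve $\gamma$ is $C^1$-regular $\mu$-almost everywhere.
\item[\rm(d)] For all $f$ and $\gamma$, the mean residues of any sequence of minimizing periodic orbits with rotation numbers tending to $\rho$ satisfy $\limsup\Rc_n\le1$.
\end{enumerate}
\end{thm}

The positive part of Theorem \ref{thmain} comes from the next statement, which requires neither the twist, nor the symplectic form, nor the dimension two. For a Jordan curve $\gamma$, let $N_\gamma(s)$ be the least number of points that cut $\gamma$ into arcs of diameter less than $e^{-s}$.

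\begin{KeyLemma}
Let $f$ be a $\Ca$ diffeomorphism of a Riemannian manifold. Let $\gamma$ be an invariant Jordan curve on which $f$ preserves the orientation and has an irrational rotation number $\rho$. Assume that there is a sequence $s_j\ge1$ such that
$$s_{j+1}\ge\Psi\big(\max\{e^{s_j},N_\gamma(s_j)\}\big)\qquad\text{and}\qquad\sum_j\alpha(s_j)=\infty.$$
Then the invariant probability on $\gamma$ has a zero Lyapunov exponent.
\end{KeyLemma}

For a positive constant gauge such a sequence always exists, so we recover the theorem of Arnaud and Berger quoted above. The negative part of Theorem \ref{thmain} is obtained with the maps
$$f_\phi(\theta,r)=\big(\theta+r,\ r+\phi(\theta+r)\big),\qquad \phi\in C^1(\T,\R),\quad\int_\T\phi=0,$$
and it answers Question \ref{Q2}.

\begin{thm}\label{thex}
Assume that $\sum_j\alpha(Q_j)<\infty$. There is a function $\phi$, as small as we wish in the $C^1$ norm, such that $f_\phi$ is of class $\Ca$ and has an essential invariant curve $\gamma$ with the following properties.
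\begin{enumerate}
\item The dynamics on $\gamma$ is topologically conjugated to the rotation by $\rho$.
\item The invariant probability $\mu$ on $\gamma$ is hyperbolic.
\item The curve $\gamma$ fails to be $C^1$-regular at $\mu$-almost every point.
\item There are minimizing periodic orbits whose rotation numbers tend to $\rho$ and whose mean residues satisfy $\liminf\Rc_n>1$.
\end{enumerate}
\end{thm}

Let us make the threshold explicit. Put $E_0=1$ and $E_{j+1}=e^{E_j}$, and let $\log^*s$ be the least $j$ such that $E_j\ge s$.

\begin{cor}\label{corexplicit}
\begin{enumerate}
\item If $\rho$ is a Brjuno number, and so for almost every $\rho$, the assertions of Theorem \ref{thmain} hold if and only if $\sum_j\alpha(E_j)=\infty$. For $\alpha(s)=(1+\log^*s)^{-\beta}$ with $\beta>0$, this means $\beta\le1$.
\item If $\sum_j\alpha(E_j)<\infty$, they fail for every irrational $\rho$. This applies when $\alpha(s)=1/\log\log\cdots\log s$ for large $s$, a class in which the derivatives are Dini continuous.
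\item For every irrational $\rho$, they hold for some gauge that tends to $0$.
\end{enumerate}
\end{cor}

Thus the H\"older hypothesis is optimal for no single rotation number. It is optimal if all the rotation numbers are to be treated at once, and here no monotonicity of the exponent is needed.

\begin{thm}\label{thholder}
Let $\omega$ be a concave modulus of continuity that is not $O(t^a)$ for any $a>0$. There are an irrational $\rho$ and a map $f_\phi$ of class $C^{1,\omega}$ that has an invariant curve with the properties 1--4 of Theorem \ref{thex}.
\end{thm}

The remaining consequence drawn in \cite{AB} also extends.

\begin{cor}\label{corrate}
Assume that $\sum_j\alpha(Q_j)=\infty$, and let $\gamma$ be an essential invariant curve with rotation number $\rho$ of a $\Ca$ PSTM $f$. If $x\notin\gamma$ and $d(f^nx,\gamma)\to0$, then $e^{\eps n}d(f^nx,\gamma)\to\infty$ for every $\eps>0$.
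\end{cor}

\begin{remk}
We do not know whether the hypothesis of Corollary \ref{corrate} is necessary. Moreover, if $\rho$ is fixed and $\log\omega(t)/\log t$ oscillates, Theorem \ref{thmain} applies to $C^{1,\omega}$ only through comparison with gauges.
\end{remk}

Here is an informal explanation of the series. A typical arc of length $e^{-s}$ has a $\mu$-measure at least of order $e^{-s}$, so its iterates cover the curve within a time of order $\Psi(e^s)$. This forces the hyperbolicity to degenerate at some scale between $e^{-s}$ and $e^{-\Psi(e^s)}$. A degeneracy at the scale $e^{-s}$ occupies a fraction $\alpha(s)$ of the time, and these fractions must be summable. The examples show that one degeneracy in each such range of scales is enough.

Several ingredients are classical. Following an arc of the curve in Lyapunov norms is the idea of \cite{AB}. The formula $\phi=g+g^{-1}-2\,{\rm Id}$ is Herman's \cite{He}, and its derivative is the Jacobi equation exploited in \cite{W}. We approximate by rational rotation numbers as in \cite{AK}, and we accept a summable loss of exponent at each step as in \cite{Y}. Each step superposes heteroclinic orbits, in the spirit of the discommensurations of the Frenkel--Kontorova model \cite{ALD}.

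\subsection{Structure of the article}
Section \ref{s2} contains the proofs of the Key Lemma, of the implication (a)$\Rightarrow$(b) and of Corollary \ref{corrate}.\\
In section \ref{s3} we change the rotation number of a curve made of saddle connections, while keeping most of its exponent.\\
In section \ref{s4} we iterate this operation and obtain Theorems \ref{thex} and \ref{thholder}, except for property 4.\\
Section \ref{s5} deals with the residues and completes the proofs.

\subsection{Some notations and definitions}\label{ssdef}

\begin{nota}
$\bullet$ $\T=\R/\Z$, and the points of $\A$ are written $(\theta,r)$.

\noindent$\bullet$ For $v\in\R$, we put $\Mm(v)=\begin{pmatrix}v&-1\\1&0\end{pmatrix}$.
\end{nota}

\begin{defin}
A {\em PSTM} is an area preserving $C^1$ diffeomorphism $(\theta,r)\mapsto(\Theta,R)$ of $\A$, isotopic to the identity, such that $\inf\partial\Theta/\partial r>0$. A Jordan curve in $\A$ is {\em essential} if it is not null-homotopic. An ergodic measure on a surface is {\em hyperbolic} if it has a positive and a negative exponent.
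\end{defin}

\begin{defin}
A compact set is {\em $C^1$-regular} at a point $x$ if its chords have at most one limit direction as both of their ends tend to $x$. The {\em mean residue} of a point $x$ of period $q$ is $\Rc=\big|(2-{\rm Tr}\,Df^q(x))/4\big|^{1/q}$.
\end{defin}

The class $\Ca$ does not depend on the charts, because $e^{-s}\le e^{-s\alpha(s)}$ and because a segment of length $Ce^{-s}$ splits into boundedly many segments of length at most $e^{-s}$.

The lifted orbits of $f_\phi$ correspond to the solutions of
$$\theta_{k+1}+\theta_{k-1}=2\theta_k+\phi(\theta_k).$$
Up to a constant linear change of coordinates, $Df_\phi$ acts along such an orbit by the matrices $\Mm(2+\phi'(\theta_k))$. The generating function is $S(\theta,\Theta)=\frac12(\Theta-\theta)^2+\int_0^\Theta\phi$. An orbit is {\em minimizing} if each of its finite segments minimizes $\sum S(\theta_k,\theta_{k+1})$ among the sequences with the same ends; the definition is the same for the generating function of any exact PSTM.

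\subsection{Known results on twist maps}\label{ssknown}
Let $f$ be a $C^1$ PSTM, let $\gamma$ be an essential invariant curve with irrational rotation number $\rho$, and let $\mu$ be the invariant probability on $\gamma$. Besides Birkhoff's theorem, we use the following facts. None of them needs more than $C^1$ regularity.
\begin{enumerate}
\item[(F1)] If the exponents of $\mu$ vanish, $\gamma$ is $C^1$-regular $\mu$-almost everywhere. If they do not, ${\rm supp}\,\mu$ is $C^1$-regular $\mu$-almost nowhere. See \cite{A1,A2} and \cite[section 4]{AB}.
\item[(F2)] If the exponents of $\mu$ vanish, then $e^{\eps n}d(f^nx,\gamma)\to\infty$ for every $\eps>0$ and every $x\notin\gamma$ whose orbit converges to $\gamma$ \cite[section 3]{AB}.
\item[(F3)] The invariant probabilities of minimizing periodic orbits whose rotation numbers tend to $\rho$ converge to $\mu$ \cite[section 5]{AB}.
\item[(F4)] For any integers $p$ and $q\ge1$, the action $\sum_{k=0}^{q-1}S(\theta_k,\theta_{k+1})$ has a minimum on the sequences such that $\theta_{k+q}=\theta_k+p$. Every minimizer gives a minimizing periodic orbit \cite{Ban}.
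\end{enumerate}

\section{On the hyperbolic measures carried by a Jordan curve}\label{s2}

Let $f$ and $\gamma$ be as in the Key Lemma and let $\mu$ be the invariant probability on $\gamma$. We assume that no exponent of $\mu$ is zero, and we will show that $\sum\alpha(s_j)<\infty$. Let $\pi:\gamma\to\T$ be the monotone semi-conjugacy to the rotation. It sends an arc $\zeta$ to an arc of length $\mu(\zeta)$.

\subsection{A covering lemma and Lyapunov norms}

\begin{lemma}\label{lcover}
Let $N>1$. Then $\Psi(N)>N$. If $\zeta\subset\gamma$ is an arc with $\mu(\zeta)>3/N$, any $\lfloor\Psi(N)\rfloor$ consecutive iterates of $\zeta$ cover $\gamma$.
\end{lemma}

\begin{proof}
Let $p/q$ be the first convergent of $\rho$ with $q\ge N$. The previous denominator $q^-<N$ satisfies $\|q^-\rho\|<1/q$, so $\Psi(N)>q\ge N$. For $0\le k<q$, the point $k\rho$ is within $1/q$ of $kp/q$. Hence $q$ consecutive rotates of an open arc of length more than $3/q$ cover $\T$. It remains to note that $\zeta$ contains the preimage under $\pi$ of the interior of $\pi(\zeta)$.
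\end{proof}

In particular $s_{j+1}\ge e^{s_j}$ and $s_{j+1}\ge N_\gamma(s_j)$.

Choose $\eta\in(0,1)$ such that all the exponents of $\mu$ exceed $3\eta$ in absolute value. On an invariant set of full measure we have the Oseledets splitting $E^s\oplus E^u$, one factor being possibly trivial. For $v=v^s+v^u$ we put
$$|v^s|_x=\sup_{k\ge0}e^{3\eta k}\|Df^kv^s\|,\qquad |v^u|_x=\sup_{k\ge0}e^{3\eta k}\|Df^{-k}v^u\|,$$
and $|v|_x=\max\{|v^s|_x,|v^u|_x\}$. Let $L(x)=\log\sup_{v\ne0}|v|_x/\|v\|$. The function $L$ is finite and measurable, and $\frac12\|v\|\le|v|_x\le e^{L(x)}\|v\|$. The identities
$$|v^s|_x=\max\{\|v^s\|,e^{3\eta}|Dfv^s|_{fx}\},\qquad |Dfv^u|_{fx}=\max\{\|Dfv^u\|,e^{3\eta}|v^u|_x\}$$
show that
\begin{equation}\label{ehyp}
|Dfv^s|_{fx}\le e^{-3\eta}|v^s|_x,\qquad |Dfv^u|_{fx}\ge e^{3\eta}|v^u|_x.
\end{equation}
They also show that $Df$ and its inverse are bounded for the new norms. As they are bounded for the Riemannian norm too, there is $\beta>0$ such that
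\begin{equation}\label{eL}
|L\circ f-L|\le\beta.
\end{equation}
Finally, since $f$ is $\Ca$, there is $C$ such that for all $x\in\gamma$ and all large $s$,
\begin{equation}\label{etaylor}
\|v\|\le e^{-s}\ \Longrightarrow\ \big\|\exp_{fx}^{-1}f(\exp_xv)-Df(x)v\big\|\le Ce^{-s\alpha(s)}\|v\|.
\end{equation}

\subsection{Proof of the Key Lemma}

Fix $L_0$ with $\mu(L>L_0)\le1/8$. We consider a large index $j$ such that $\alpha(s_{j+4})\ge j^{-2}$; the other indices have a finite contribution to the series. Put
$$a=\alpha(s_{j+4}),\qquad s=s_{j+1},\qquad \nu=4e^{-s_{j+2}},\qquad n=6\lceil s_{j+3}\rceil.$$
For $j$ large we have
\begin{equation}\label{escales}
as/8\ge s_j>L_0\qquad\text{and}\qquad s+\eta n\le s_{j+4}.
\end{equation}
Let $Z\subset\gamma$ be a set of at most $s_{j+2}$ points that cuts $\gamma$ into arcs of diameter less than $e^{-s}$. We say that an Oseledets regular point $x$ is {\em good} if
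\begin{enumerate}
\item[(i)] $L(x)\le L_0$;
\item[(ii)] the distance from $\pi(x)$ to $\pi(Z)$ is at least $\nu$;
\item[(iii)] $L(f^kx)\le a(s/4+\eta|k|)$ for all $|k|\le n$.
\end{enumerate}

\begin{lemma}\label{lgood}
If $j$ is large, $x$ and $f^nx$ cannot both be good.
\end{lemma}

\begin{proof}
Assume that they are. For $0\le k\le n$, put $x_k=f^kx$ and
$$r_k=\exp\big(-s/2-\eta\min\{k,n-k\}\big).$$
Let $y$ move along $\gamma$, starting at $x$. Write $v_k=\exp_{x_k}^{-1}(f^ky)$, and stop at the first $y$ for which $|v_k|_{x_k}=r_k$ for some $k\in[0,n]$. This happens because $2r_0$ is much smaller than the diameter of $\gamma$. Let $\zeta$ be the arc travelled. For every $k$, the arc $f^k\zeta$ lies in the ball of center $x_k$ and radius $2r_k$.

By (\ref{escales}), $2r_k\ge e^{-s_{j+4}}$. So we can use (\ref{etaylor}) with an exponent at least $a$. By (iii) at $x_0$ and at $x_n$, we have $e^{L(x_k)}r_k^a\le e^{-as/4}$. Together with (\ref{eL}), this gives for $k<n$
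$$|v_{k+1}-Df(x_k)v_k|_{x_{k+1}}\le C'e^{-as/4}|v_k|_{x_k},$$
where $C'$ does not depend on $j$. The factor $C'e^{-as/4}$ tends to $0$ as $j\to\infty$.

Let $0<k<n$; we omit the base points of the norms. If $|v_k|=|v_k^u|$, then (\ref{ehyp}) gives $|v_{k+1}|\ge e^{2\eta}|v_k|$. If $|v_k|=|v_k^s|$, it gives $|v_k|\le e^{-2\eta}|v_{k-1}|$. Since $|v_{k\pm1}|\le r_{k\pm1}\le e^\eta r_k$, in both cases $|v_k|<r_k$.

The equality $|v_k|=r_k$ therefore holds for $k=0$ or for $k=n$. For this $k$, condition (i) gives $\|v_k\|\ge e^{-L_0-s/2}\ge e^{-s}$. So $f^k\zeta$ contains a point of $Z$, and (ii) gives $\mu(\zeta)=\mu(f^k\zeta)\ge\nu$.

Apply Lemma \ref{lcover} with $N=e^{s_{j+2}}$. As $\Psi(N)\le s_{j+3}$, the arcs $f^k\zeta$ with $n/3\le k\le2n/3$ cover $\gamma$. Each has diameter at most $4e^{-\eta n/3}$. Since $\gamma$ is connected, ${\rm diam}\,\gamma\le4ne^{-\eta n/3}$, which is false for $j$ large.
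\end{proof}

By Lemma \ref{lgood}, the good points have measure at most $1/2$. Condition (ii) fails on a set of measure at most $2\nu s_{j+2}\le1/8$. Hence the set $Y$ of the points that satisfy (i) but not (iii) has measure at least $1/4$. Put
$$B_j=\{s_j\le L\le s_{j+4}\}.$$
Let $x\in Y$, and let $k$ be such that $|k|\le n$ and $L(f^kx)>\Lambda:=a(s/4+\eta|k|)$. By (\ref{escales}), $L(x)<\Lambda/2$ and $[\Lambda/2,\Lambda]\subset[s_j,s_{j+4}]$. By (\ref{eL}), the orbit of $x$ visits $B_j$ at least
$$\frac{\Lambda}{2\beta}-1\ge\frac\Lambda{4\beta}\ge\frac{a\eta}{4\beta}|k|$$
times strictly between the times $0$ and $k$. The maximal ergodic inequality for the indicator function of $B_j$, applied to $f$ and to $f^{-1}$, gives
$$\frac14\le\mu(Y)\le\frac{8\beta}{a\eta}\,\mu(B_j).$$
Thus $\alpha(s_{j+4})\le32\beta\eta^{-1}\mu(B_j)$ for every large $j$ such that $\alpha(s_{j+4})\ge j^{-2}$. A point belongs to at most five of the sets $B_j$. So $\sum\alpha(s_j)<\infty$, and the Key Lemma is proved.

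\subsection{The case of twist maps}\label{ssab}
Assume that $\sum\alpha(Q_j)=\infty$, and let $\gamma$ be an essential invariant curve with rotation number $\rho$ of a $\Ca$ PSTM. As $\gamma$ is a Lipschitz graph, $N_\gamma(s)\le Ce^s$. So $e^{Q_{i+1}}\ge\max\{e^{Q_i},N_\gamma(Q_i)\}$ for $i$ large. The sequence $s_j=Q_{2j+i_0}$, with $i_0$ large, then satisfies the growth condition of the Key Lemma. Since $\alpha$ is non-increasing, $\sum\alpha(s_j)=\infty$. Hence one exponent of $\mu$ is zero, and so is the other because $f$ preserves the area.

This proves the implication (a)$\Rightarrow$(b) of Theorem \ref{thmain}. Corollary \ref{corrate} follows from (F2).

\section{On the invariant curves made of saddle connections}\label{s3}

From now on we fix $\chi\in(0,\frac12]$. The constants denoted by $C$, and those implied by $O(\cdot)$, depend only on $\chi$.

\subsection{Chains}
We describe a curve made of saddle connections through the derivatives of parametrizations of these connections.

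\begin{defin}
Let $p\in\Z$, let $q\ge1$ be an integer, and let $\lambda\in[\chi,2\chi]$ and $K\ge2$. The integers $p$ and $q$ need not be coprime. A {\em chain} of type $(p,q,\lambda,K)$ consists of a real number $a_0$ and of positive $C^1$ functions $u_m:\R\to\R$, $m\in\Z$, such that $u_{m+q}=u_m$, $\sum_{m=0}^{q-1}\int u_m=1$, and:
\begin{enumerate}
\item[(C1)] $K^{-1}\le e^{\lambda|z|}u_m(z)\le K$;
\item[(C2)] $|(\log u_m)'(z)+\lambda\,{\rm sign}\,z|\le Ke^{-\lambda|z|}$ for $z\ne0$;
\item[(C3)] the number $W=e^{\lambda}A_{m+p}B_m-e^{-\lambda}A_mB_{m+p}$ does not depend on $m$, where
$$A_m=\lim_{z\to-\infty}e^{-\lambda z}u_m(z),\qquad B_m=\lim_{z\to+\infty}e^{\lambda z}u_{m-1}(z).$$
\end{enumerate}
\end{defin}

By (C1) and (C2), these limits exist and belong to $[K^{-1},K]$, and
\begin{equation}\label{etails}
\begin{aligned}
e^{-\lambda z}u_m(z)&=A_m+O(K^2e^{-\lambda|z|})&&\text{for }z\le1,\\
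e^{\lambda z}u_{m-1}(z)&=B_m+O(K^2e^{-\lambda|z|})&&\text{for }z\ge0.
\end{aligned}
\end{equation}
We also have $\int u_m\ge1/K$, and therefore $q\le K$. Evaluating $W$ at an index where $B_m/A_m$ is maximal gives
\begin{equation}\label{eW}
W\ge(e^\lambda-e^{-\lambda})A_{m+p}B_m\ge C^{-1}K^{-2}.
\end{equation}

We define the points $a_m$ by $a_{m+1}-a_m=\int u_m$, and we put $X_m(z)=a_m+\int_{-\infty}^zu_m$. Thus $X_m$ parametrizes the interval $(a_m,a_{m+1})$. The formulas
$$g(a_m)=a_{m+p},\qquad g(X_m(z))=X_{m+p}(z+1)$$
define the lift $g$ of a circle homeomorphism with rotation number $p/q$.

\begin{lemma}\label{lchain}
The function $g+g^{-1}$ is $C^1$. Its derivative $V$ is $1$-periodic, is bounded by $CK^2$ and is $CK^4$-Lipschitz. It satisfies
\begin{equation}\label{eV}
V(X_m(z))\,u_m(z)=u_{m+p}(z+1)+u_{m-p}(z-1).
\end{equation}
For every $m$, the sequences $e^{\lambda k}A_{m+kp}$ and $e^{-\lambda k}B_{m+kp}$ are solutions of $\xi_{k+1}+\xi_{k-1}=V(a_{m+kp})\xi_k$.
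\end{lemma}

\begin{proof}
On each interval $(a_m,a_{m+1})$, (\ref{eV}) is the chain rule. By (C1) and (C2), the ratios $u_{m\pm p}(z\pm1)/u_m(z)$ are $O(K^2)$ and their logarithmic derivatives are $O(Ke^{-\lambda|z|})$. Dividing by $X_m'=u_m$, we find $|V'|\le CK^4$ on these intervals. The right and left limits of $V$ at $a_m$ are
$$\frac{e^\lambda A_{m+p}+e^{-\lambda}A_{m-p}}{A_m}\qquad\text{and}\qquad\frac{e^{-\lambda}B_{m+p}+e^{\lambda}B_{m-p}}{B_m}.$$
They are equal because the expression in (C3) takes the same value at $m$ and at $m-p$. All the assertions follow.
\end{proof}

We call $V$ the {\em potential} of the chain. Note that $g$ and $g^{-1}$ are $\|V\|_\infty$-Lipschitz.

Let $H_\lambda(z)=1/(1+e^{-\lambda z})$. We have
\begin{equation}\label{eH}
\tfrac\lambda4e^{-\lambda|z|}\le H_\lambda'(z)\le\lambda e^{-\lambda|z|},\qquad(\log H_\lambda')'=\lambda(1-2H_\lambda)\in(-\lambda,\lambda).
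\end{equation}
For any $p$ and $q$, taking $a_0=0$ and $u_m=H_{2\chi}'/q$ gives a chain of type $(p,q,2\chi,2q/\chi)$. We call it {\em elementary}. Its potential lies between $2e^{-2\chi}$ and $2e^{2\chi}$.

\subsection{Changing the rotation number}

The next proposition produces periodic orbits that travel along one of the old connections every $T$ iterates. The barred symbols refer to the new chain.

\begin{prop}\label{pstep}
There is $T_*=T_*(\chi)$ with the following property. Consider a chain of type $(p,q,\lambda,K)$, positive integers $b$ and $d$, a sign $\varsigma=\pm1$ and a number $\eps$. Put $T=b/d$ and assume that
$$T\ge T_*,\qquad K\le\exp(T^{1/4}),\qquad e^T\le d\le e^{7T},\qquad T^{-1/2}\le\eps\le\lambda-\chi.$$
Then there is a chain of type
$$(\bar p,\bar q,\bl,\bar K)=\big(\varsigma(pb+d),\ qb,\ \lambda-\eps,\ e^{10T}\big)$$
such that:
\begin{enumerate}
\item[\rm(i)] $\|\bar V-V\|_\infty\le e^{-\eps T/5}$;
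\item[\rm(ii)] $\bar a_{\ell+1}-\bar a_\ell\le e^{-T/2}$ for every $\ell$;
\item[\rm(iii)] $a_m-e^{-\eps T/5}\le\bar a_\ell\le a_{m+2}+e^{-\eps T/5}$ if $mb\le\ell<(m+1)b$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. Put $\delta=e^{-\eps T/4}$. The letter $M$ stands for a quantity at most $C(KT)^C$, which may change from line to line. Since $\eps T\ge T^{1/2}$ and $\log M=O(T^{1/4})$, we have $M\delta\le e^{-\eps T/5}$ once $T_*$ is large. For positive numbers, $\xi\simeq\xi'$ means $|\log(\xi/\xi')|\le M\delta$. Observe that $\eps\le\chi\le\bl$, and that $1/d$ and $e^{-\lambda T}$ are smaller than $\delta$.

We write $H=H_{\bl}$, $n=pb+d$ and $t_{\ell,i}=\ell/d-iT$. Then
\begin{equation}\label{eshift}
t_{\ell+n,i+p}=t_{\ell,i}+1,\qquad t_{\ell+\bar q,i+q}=t_{\ell,i}.
\end{equation}
Given $\ell$, we define $m\in\Z$ and $t\in[0,T)$ by $\ell/d=mT+t$. So $t_{\ell,m}=t$ and $t_{\ell,m+1}=t-T$. We call $m$ and $m+1$ the {\em central} indices.

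\subsubsection{Superposing the connections}
Define
\begin{gather*}
F_\ell(y)=\frac1d\sum_{i\in\Z}u_i(t_{\ell,i})\,H'(y-\varsigma t_{\ell,i}),\qquad
P_\ell^\pm=\sum_{i\in\Z}u_i(t_{\ell,i})\,e^{\pm\bl t_{\ell,i}},\\
x_\ell=a_{i_0}+\sum_{i\ge i_0}\big(X_i(t_{\ell,i})-a_i\big)-\sum_{i<i_0}\big(a_{i+1}-X_i(t_{\ell,i})\big).
\end{gather*}
The last expression does not depend on $i_0\in\Z$. By (\ref{eshift}), $F_\ell$ and $P^\pm_\ell$ are $\bar q$-periodic in $\ell$, and $x_{\ell+\bar q}=x_\ell+1$.

Let $\tilde F_\ell$ and $\tilde P^\pm_\ell$ be the sums of the two central terms. By (C1) and (\ref{eH}), for $k\ge1$ the term of index $m-k$ is at most $K^2e^{-\eps kT}$ times the term of index $m$. Likewise, the term of index $m+1+k$ is at most $K^2e^{-\eps kT}$ times the term of index $m+1$. So the series converge and
\begin{equation}\label{etrunc}
\tilde F_\ell(y)\simeq F_\ell(y),\qquad\tilde P^\pm_\ell\simeq P_\ell^\pm.
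\end{equation}
Since $|(\log u_i)'|\le2K$ and $t_{\ell+1,i}=t_{\ell,i}+1/d$, we also have
\begin{equation}\label{eriem}
P^\pm_{\ell+1}\simeq P^\pm_\ell,\qquad x_{\ell+1}-x_\ell\simeq\frac1d\sum_iu_i(t_{\ell,i})=\int F_\ell\le\frac Md.
\end{equation}
Put $\xi_1=X_m(t)$ and $\xi_2=X_{m+1}(t-T)$. Taking $i_0=m+1$ gives
\begin{equation}\label{epos}
x_\ell=\xi_1+\xi_2-a_{m+1}+O(Me^{-\lambda T}),\qquad \xi_1+\xi_2-a_{m+1}\in[a_m,a_{m+2}].
\end{equation}

\begin{lemma}\label{lsup}
For all $\ell$ and $y$,
$$\frac{F_{\ell+\bar p}(y+1)+F_{\ell-\bar p}(y-1)}{F_\ell(y)}=V(x_\ell)+O(M\delta).$$
\end{lemma}

\begin{proof}
The numerator equals $F_{\ell+n}(y+\varsigma)+F_{\ell-n}(y-\varsigma)$. By (\ref{eshift}) and (\ref{eV}), this is
$$\frac1d\sum_iV\big(X_i(t_{\ell,i})\big)\,u_i(t_{\ell,i})\,H'(y-\varsigma t_{\ell,i}).$$
The quotient is thus a weighted mean of the numbers $V(X_i(t_{\ell,i}))$. The non-central indices have total weight $O(M\delta)$. Let $w_1$ and $w_2$ be the weights of $m$ and $m+1$. By (C1) and (\ref{eH}),
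$$w_2/w_1\le K^2e^{2\lambda t-\eps T},\qquad w_1/w_2\le K^2e^{2\lambda(T-t)-\eps T}.$$
As the weights are at most $1$, we get $w_2\le\sqrt{w_2/w_1}\le Ke^{\lambda t-\eps T/2}$, and similarly $w_1\le Ke^{\lambda(T-t)-\eps T/2}$. On the other hand, (\ref{epos}) and (C1) give
$$|\xi_2-x_\ell|\le Me^{-\lambda t},\qquad|\xi_1-x_\ell|\le Me^{-\lambda(T-t)}.$$
Hence $w_1|\xi_1-x_\ell|+w_2|\xi_2-x_\ell|\le Me^{-\eps T/2}$. We conclude because $V$ is bounded by $M$ and is $M$-Lipschitz.
\end{proof}

\subsubsection{Matching the two sides of the new periodic points}
The functions $F_\ell$ need not satisfy (C3). The next lemma shows that a small correction suffices.

\begin{lemma}\label{lmatch}
There is a positive $\bar q$-periodic sequence $D_\ell\simeq P_\ell^+$ such that
$$e^{\bl}P^-_{\ell+n}D_\ell-e^{-\bl}P^-_\ell D_{\ell+n}=We^{-\eps T}\qquad\text{for every }\ell.$$
\end{lemma}

\begin{proof}
Put $\Wc_\ell=e^{\bl}P^-_{\ell+n}P^+_\ell-e^{-\bl}P^-_\ell P^+_{\ell+n}$, and let $\tau_\ell=\min\{t,T-t\}$ be the distance from $\ell/d$ to $T\Z$. We first prove that
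\begin{equation}\label{ewr}
\Wc_\ell=We^{-\eps T}\Big(1+O\big(Me^{-\lambda\tau_\ell}+Me^{-\eps T}\big)\Big).
\end{equation}
Writing $t_i$ for $t_{\ell,i}$ and using (\ref{eshift}), we have
$$\Wc_\ell=\sum_{i,i'}e^{\bl(t_i-t_{i'})}\big[u_i(t_i)u_{i'+p}(t_{i'}+1)-u_{i+p}(t_i+1)u_{i'}(t_{i'})\big].$$
The terms with $i=i'$ vanish. By (\ref{etails}) and (C3), the term $(i,i')=(m,m+1)$ is $e^{-\eps T}(W+O(Me^{-\lambda\tau_\ell}))$. Any other term is at most $M\exp(\bl(t_i-t_{i'})-\lambda|t_i|-\lambda|t_{i'}|)$ in absolute value. We distinguish three cases.
\begin{itemize}
\item If $t_i$ and $t_{i'}$ are both non-negative or both negative, this bound is at most $M\exp(-\eps|t_i-t_{i'}|-2\lambda\min\{|t_i|,|t_{i'}|\})$. These terms contribute $O(Me^{-\eps T-2\lambda\tau_\ell})$.
\item If they are on opposite sides and $|i-i'|=k\ge2$, the bound is at most $Me^{-\eps kT}$, and there are $2k$ such pairs. These terms contribute $O(Me^{-2\eps T})$.
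\item The pair $(m+1,m)$ contributes $O(Me^{-(\lambda+\bl)T})=O(Me^{-2\eps T})$.
\end{itemize}
With (\ref{eW}), this proves (\ref{ewr}).

Dividing the definition of $\Wc_\ell$ by $e^{\bl}P^-_\ell P^-_{\ell+n}$ and iterating, we obtain
$$P_\ell^+=P_\ell^-\sum_{k\ge0}\kappa_k\Wc_{\ell+kn},\qquad\text{where}\quad\kappa_k=\frac{e^{-(2k+1)\bl}}{P^-_{\ell+kn}P^-_{\ell+(k+1)n}}.$$
Define $D_\ell=We^{-\eps T}P_\ell^-\sum_{k\ge0}\kappa_k$. This sequence is positive and periodic, and it satisfies the required equation.

Call $k\ge0$ {\em bad} if $\tau_{\ell+kn}\le\eps T/(4\lambda)$. When $k$ is not bad, the relative error in (\ref{ewr}) at $\ell+kn$ is $O(M\delta)$; it is always $O(M)$. So the estimate $D_\ell\simeq P_\ell^+$ will follow from
\begin{equation}\label{ebad}
\sum_{k\text{ bad}}\kappa_k\le M\delta\sum_{k\ge0}\kappa_k.
\end{equation}

The numbers $t_{\ell+kn,i}$, $i\in\Z$, form the set $t+k+T\Z$. Fix $j\in\Z$, and put $z_k=t+k-jT$ and $\Gamma_k=e^{\bl z_k}P^-_{\ell+kn}$. Then
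$$\kappa_k=\frac{e^{2\bl(t-jT)}}{\Gamma_k\Gamma_{k+1}}.$$
Keeping one term of the series gives $\Gamma_k\ge K^{-1}e^{-\lambda|z_k|}$. So
$$\Gamma_k\Gamma_{k+1}\ge M^{-1}e^{-\eps T/2}\qquad\text{if }|z_k|\le\eps T/(4\lambda).$$
If $0\le z_k<T$, (\ref{etrunc}) and (C1) give $\Gamma_k\le M(e^{-\lambda z_k}+e^{\lambda z_k-\eps T})$. Let $k_j$ be the least integer such that $z_{k_j}\ge\eps T/(2\lambda)$. As $\eps T/(2\lambda)\le T/4$, we get
$$\Gamma_{k_j}\Gamma_{k_j+1}\le Me^{-\eps T}.$$
Consequently, every $k\ge0$ such that $|z_k|\le\eps T/(4\lambda)$ satisfies $k<k_j$ and $\kappa_k\le Me^{-\eps T/2}\kappa_{k_j}$. There are at most $T$ such $k$ for each $j$. Every bad $k$ arises in this way for some $j$, and the integers $k_j$ are distinct. This proves (\ref{ebad}).
\end{proof}

\subsubsection{End of the proof of Proposition \ref{pstep}}
Put $D^+=D$ and $D^-=P^-$, and define $\beta_\ell^-$ and $\beta_\ell^+$ by
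$$e^{\beta^-_\ell}=D_\ell^{-\varsigma}/\tilde P_\ell^{-\varsigma},\qquad e^{\beta^+_\ell}=D_{\ell+1}^{\varsigma}/\tilde P_\ell^{\varsigma}.$$
By (\ref{etrunc}), (\ref{eriem}) and Lemma \ref{lmatch}, $\beta^\pm_\ell=O(M\delta)$. The new chain is given by $\bar a_0=x_0$ and
$$\bar u_\ell(y)=c\,\tilde F_\ell(y)\exp\big(\beta_\ell^-(1-H(y))+\beta_\ell^+H(y)\big),$$
where $c>0$ is chosen so that $\sum_{\ell=0}^{\bar q-1}\int\bar u_\ell=1$. As $x_{\bar q}-x_0=1$, (\ref{eriem}) shows that $c\simeq1$. Therefore
\begin{equation}\label{eclose}
\bar u_\ell(y)\simeq F_\ell(y),\qquad\bar a_\ell=x_\ell+O(M\delta),\qquad\bar a_{\ell+1}-\bar a_\ell\le M/d.
\end{equation}

Let us check that this is a chain. The function $\tilde F_\ell$ is a combination of two translates of $H'$ by at most $T$, with coefficients between $K^{-1}e^{-8T}$ and $Ke^{-T}$. So (\ref{eH}) gives (C1) with $\bar K=e^{10T}$. For $|z|\le T$, (\ref{eH}) also gives
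$$|(\log H')'(y-z)+\bl\,{\rm sign}\,y|\le2e^Te^{-\bl|y|}.$$
Now $(\log\bar u_\ell)'$ is a convex combination of two such functions $(\log H')'(y-z)$, plus $(\beta_\ell^+-\beta_\ell^-)H'(y)$. This proves (C2). By the choice of $\beta^\pm_\ell$,
$$\bar A_\ell=\frac{c\bl}dD_\ell^{-\varsigma},\qquad\bar B_\ell=\frac{c\bl}dD_\ell^{\varsigma}.$$
So (C3) is Lemma \ref{lmatch}, applied at $\ell$ if $\varsigma=1$ and at $\ell-n$ if $\varsigma=-1$.

Assertions (ii) and (iii) follow from (\ref{eclose}) and (\ref{epos}). By (\ref{eV}) for the new chain, (\ref{eclose}) and Lemma \ref{lsup}, we have $\bar V(\bar X_\ell(y))=V(x_\ell)+O(M\delta)$. Moreover $\bar X_\ell(y)=x_\ell+O(M\delta)$ and $V$ is $M$-Lipschitz. This gives (i), and Proposition \ref{pstep} is proved.

\section{Irrational invariant curves that carry a hyperbolic measure}\label{s4}

\subsection{Passing to the limit}\label{sslimit}
Consider a sequence of chains of types $(p_j,q_j,\lambda_j,K_j)$, $j\ge0$, with potentials $V_j$ and maps $g_j$. We say that it is {\em admissible} for an irrational number $\rho$ if:
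\begin{itemize}
\item the first chain is elementary;
\item the chain $j+1$ is obtained from the chain $j$ by Proposition \ref{pstep}, with parameters $T_j$ and $\eps_j$ such that $T_{j+1}\ge2T_j$;
\item $\sigma_jp_j/q_j\to\rho$ for some signs $\sigma_j=\pm1$.
\end{itemize}
The conditions $\eps_j\le\lambda_j-\chi$ amount to $\sum\eps_j\le\chi$. Increasing $T_*$ if necessary, we deduce from Proposition \ref{pstep} and Lemma \ref{lchain} that $U_j=V_{j+1}-V_j$ satisfies
\begin{equation}\label{eU}
\|U_j\|_\infty\le e^{-\eps_jT_j/5},\qquad{\rm Lip}(U_j)\le e^{41T_j}.
\end{equation}
Thus $V_j$ converges uniformly to a function $V$, and
\begin{equation}\label{edelta}
\|V-V_j\|_\infty\le\delta_j:=2e^{-\sqrt{T_j}/5}.
\end{equation}
The periodic function $\phi_j=g_j+g_j^{-1}-2\,{\rm Id}$ has mean zero, as is the case for the lift of any orientation preserving circle homeomorphism. So $\phi_j$ converges in the $C^1$ norm to a function $\phi$ of mean zero, with $\phi'=V-2$ and $\|\phi-\phi_j\|_\infty\le\delta_j$. Since $V_0$ takes its values in $[2e^{-2\chi},2e^{2\chi}]$, the $C^1$ norm of $\phi$ is as small as we wish when $\chi$ is small and $T_0$ is large.

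\begin{prop}\label{plimit}
For any admissible sequence, $f_\phi$ has an essential invariant curve with the properties 1--3 of Theorem \ref{thex}. The positive exponent of $\mu$ is at least $\chi$.
\end{prop}

\begin{proof}
Let $h_j$ be the function that sends $m/q_j$ to the point $a_m$ of the chain $j$ and is affine in between. By (ii) and (iii) of Proposition \ref{pstep}, for $j\ge1$,
$$\|h_{j+1}-h_j\|_\infty\le2e^{-T_{j-1}/2}+e^{-\sqrt{T_j}/5}.$$
So $h_j$ converges uniformly to a continuous non-decreasing function $h$ with $h(t+1)=h(t)+1$. For $t\in\frac1{q_j}\Z$ we have
$$h_j(t+p_j/q_j)+h_j(t-p_j/q_j)=2h_j(t)+\phi_j(h_j(t)).$$
In the limit, for all real $t$,
\begin{equation}\label{ehull}
h(t+\rho)+h(t-\rho)=2h(t)+\phi(h(t)).
\end{equation}
Suppose that $h$ is constant on an interval $I$. The two terms on the left of (\ref{ehull}) are non-decreasing, so $h$ is also constant on $I+\rho$ and on $I-\rho$. By induction it is constant on every $I+k\rho$. As $\rho$ is irrational, $h$ is then locally constant, which is absurd. Thus $h$ is a homeomorphism. By (\ref{ehull}), $t\mapsto(h(t),h(t+\rho)-h(t))$ parametrizes an invariant graph $\gamma$ and conjugates the rotation by $\rho$ to $f_\phi|_\gamma$.

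The top exponent of $\mu$ is the infimum over $N\ge1$ of
$$I_N=\frac1N\int_0^1\log\big\|\Mm\big(V(h(t+(N-1)\rho))\big)\cdots\Mm\big(V(h(t))\big)\big\|\,dt.$$
Let $I_{N,j}$ be the same expression with $V_j$, $h_j$ and $\sigma_jp_j/q_j$ in place of $V$, $h$ and $\rho$, and with the average over $t\in\frac1{q_j}\Z/\Z$ in place of the integral. By Lemma \ref{lchain}, the corresponding cocycle has exponents $\pm\lambda_j$ on every cycle. This holds for both signs $\sigma_j$, because the recurrence is symmetric in time. By subadditivity, $I_{N,j}\ge\lambda_j\ge\chi$. For fixed $N$ we have $I_{N,j}\to I_N$, so $I_N\ge\chi$. Hence $\mu$ is hyperbolic. As ${\rm supp}\,\mu=\gamma$, property 3 follows from (F1).
\end{proof}

We will see in Proposition \ref{pgreene} that property 4 also holds for every admissible sequence. To prove Theorems \ref{thex} and \ref{thholder}, it thus remains to choose the parameters so that $V$ has the required regularity.

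\subsection{Proof of Theorem \ref{thex}}
{\em Choice of the rational numbers.} We construct $p_j$, $q_j$ and $\sigma_j$ such that
$$\Theta_j:=(q_j\sigma_j\rho-p_j)^{-1}>0\qquad\text{and}\qquad K_j\le\Theta_j^{20}.$$
We start from a convergent $\sigma_0p_0/q_0$ of $\rho$ with a very large denominator, the sign being chosen so that $\Theta_0>0$. Then $\Theta_0\ge q_0$ and $K_0=2q_0/\chi\le\Theta_0^{20}$.

Suppose that the step $j$ has been reached, and drop the index $j$. Choose integers $k$ and $l$ such that
$$1\le k\le e^{4\Theta},\qquad|k\sigma\rho-l|=1/\Psi(e^{4\Theta})\le e^{-4\Theta}.$$
Put $N=\lceil e^{2\Theta}\rceil$, $b=Nk$ and $d=N(lq-pk)$. We have
$$\frac db=\frac1\Theta+q\Big(\frac lk-\sigma\rho\Big),\qquad q\le K\le\Theta^{20}.$$
As $\Theta$ is large, $d$ is positive and $T=b/d$ satisfies $|T-\Theta|\le1$. From $e^{2\Theta}\le b\le2e^{6\Theta}$ we get $e^T\le d\le e^{7T}$. We also have $K\le\exp(T^{1/4})$.

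Let $\varsigma$ be the sign of $k\sigma\rho-l$ and put $\sigma_{j+1}=\varsigma\sigma$. Since $pb+d=Nlq$, the integers $p_{j+1}=\varsigma(pb+d)$ and $q_{j+1}=qb$ satisfy
$$q_{j+1}\sigma_{j+1}\rho-p_{j+1}=qN|k\sigma\rho-l|.$$
Now $qN\le e^{3\Theta}\le\Psi(e^{4\Theta})^{3/4}$, and so
\begin{equation}\label{eTheta}
\Theta_{j+1}\ge\Psi(e^{4\Theta_j})^{1/4}\ge e^{\Theta_j}.
\end{equation}
In particular $K_{j+1}=e^{10T_j}\le\Theta_{j+1}^{20}$, which closes the induction. We also get $T_{j+1}\ge2T_j$ and $\sigma_jp_j/q_j\to\rho$. None of these choices depends on the numbers $\eps_j$.

\medskip\noindent
{\em Choice of the losses.} By (\ref{eTheta}),
$$T_{j+2}\ge e^{\Theta_{j+1}}-1\ge\Theta_{j+1}^{12}\ge\Psi(e^{\Theta_j})^3.$$
So $T_j^{1/3}\ge Q_i$ implies $T_{j+2}^{1/3}\ge Q_{i+1}$. If $T_0^{1/3}\ge Q_{i_0}$, we obtain
$$\sum_{j\ge0}\alpha(T_j^{1/3})\le2\sum_{i\ge i_0}\alpha(Q_i).$$
We put $\eps_j=1000\,\alpha(T_j^{1/3})+T_j^{-1/2}$. Because $\sum\alpha(Q_i)$ converges, $\sum\eps_j\le\chi$ if $q_0$ is large enough. Proposition \ref{pstep} then provides a sequence that is admissible for $\rho$.

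\medskip\noindent
{\em Regularity.} Let $s\ge1$ and $|x-y|\le e^{-s}$. We claim that
\begin{equation}\label{ereg}
|U_j(x)-U_j(y)|\le2e^{-\eps_jT_j/10}\,e^{-s\alpha(s)}.
\end{equation}
If $s\ge100\,T_j$, then $\alpha(s)\le\eps_j\le1/2$, and the Lipschitz bound in (\ref{eU}) gives $|U_j(x)-U_j(y)|\le e^{-9T_j}e^{-s/2}$. If $s\le100\,T_j$, then
$$s\alpha(s)\le T_j^{1/3}+100\,T_j\,\alpha(T_j^{1/3})\le\eps_jT_j/10,$$
and we use the uniform bound in (\ref{eU}). This proves (\ref{ereg}). As $V_0$ is Lipschitz and $\sum e^{-\sqrt{T_j}/10}<\infty$, the map $f_\phi$ is of class $\Ca$.

\subsection{Proof of Theorem \ref{thholder}}
The function $\Omega(s)=-\log\omega(e^{-s})$ is non-decreasing and positive for large $s$. As $\omega$ is not H\"older, $\liminf_{s\to\infty}\Omega(s)/s=0$. We can therefore choose large integers $T_j$, with $T_{j+1}\ge(10T_j)^4$, such that the numbers
$$\eps_j=T_j^{-1/2}+10\,\Omega(100\,T_j)/T_j$$
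have a sum at most $\chi$. Start from the elementary chain with $(p_0,q_0)=(0,1)$. Apply Proposition \ref{pstep} repeatedly with $d=\lceil e^{T_j}\rceil$, $b=T_jd$ and $\varsigma=1$. Since
$$\frac{p_{j+1}}{q_{j+1}}=\frac{p_j}{q_j}+\frac1{q_jT_j},$$
these fractions converge to a number $\rho$ such that $0<q_j\rho-p_j\le2/T_j$. So $\rho$ is irrational and the sequence is admissible.

Put $t_j=e^{-100T_j}$, so that $\omega(t_j)\ge e^{-\eps_jT_j/10}$. Let $t=|x-y|\le1$. If $t\ge t_j$, then $\omega(t)\ge\omega(t_j)$ and we use the uniform bound in (\ref{eU}). If $t\le t_j$, then $\omega(t)\ge t\,\omega(t_j)/t_j$ by concavity and we use the Lipschitz bound. In both cases
$$|U_j(x)-U_j(y)|\le2e^{-\eps_jT_j/10}\,\omega(t).$$
Summing over $j$, we see that $f_\phi$ is of class $C^{1,\omega}$.

\section{About Greene's criterion}\label{s5}

\subsection{The residues in the examples}

\begin{prop}\label{pgreene}
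For any sequence admissible for $\rho$, the map $f_\phi$ has minimizing periodic orbits with rotation numbers $\sigma_jp_j/q_j$ whose mean residues satisfy $\liminf\Rc_j\ge e^\chi$.
\end{prop}

\begin{proof}
Fix a large $j$. We drop the index $j$ from $p$, $q$, $\lambda$, $K$ and $g$, and the symbols $a_m$, $X_m$, $A_m$, $B_m$, $W$ refer to the chain $j$. By (\ref{edelta}) and the bound $K\le\exp(T_j^{1/4})$, the product of any fixed power of $K$ by any fixed positive power of $\delta_j$ tends to $0$. By (\ref{edelta}) again, $g$ and $g^{-1}$ are $C$-Lipschitz.

Let $\Ac$ and $\Ac_j$ be the actions of $f_\phi$ and $f_{\phi_j}$ on the sequences such that $\theta_{k+q}=\theta_k+p$. We have $|\Ac-\Ac_j|\le q\delta_j$. Let $(\theta_k)$ minimize $\Ac$. By (F4) it gives a minimizing periodic orbit. Reversing the time gives a minimizing orbit with the opposite rotation number and the same residue, so we may ignore the sign $\sigma_j$.

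Consider
$$E(\theta,\theta')=\int_{g^{-1}(\theta')}^\theta\big(g(\xi)-\theta'\big)\,d\xi\ \ge\ C^{-1}\big(g(\theta)-\theta'\big)^2.$$
As functions of a periodic sequence, $\sum_{k=0}^{q-1}E(\theta_k,\theta_{k+1})$ and $\Ac_j$ have the same partial derivatives $g(\theta_k)+g^{-1}(\theta_k)-\theta_{k+1}-\theta_{k-1}$. The first function has minimum $0$, attained at the sequence $(a_{kp})$. So it equals $\Ac_j-\min\Ac_j$, which is at most $2q\delta_j$ at our minimizer. Hence
$$|\theta_{k+1}-g(\theta_k)|\le\eta:=C\sqrt{K\delta_j}\qquad\text{for all }k.$$

Let $z$ be such that $e^{-\lambda|z|}\ge\sqrt\eta$. By (C1), $X_m(z+1)-X_m(z)\ge\sqrt\eta/(eK)>\eta$ for every $m$. So $\theta_k\ge X_m(z)$ implies $\theta_{k+1}>X_{m+p}(z)$. If we had $\theta_k=X_m(z)$, we would get $\theta_{k+q}>X_{m+qp}(z)=\theta_k+p$, a contradiction. Each $\theta_k$ is therefore within $CK\sqrt\eta$ of some point $a_{m_k}$. These points are $K^{-1}$-separated, so $m_{k+1}=m_k+p$. By Lemma \ref{lchain},
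\begin{equation}\label{eVk}
|V(\theta_k)-V_j(a_{m_k})|\le\delta_j+CK^5\sqrt\eta.
\end{equation}

The matrices
$$G_k=\begin{pmatrix}A_{m_k}&B_{m_k}\\ e^{-\lambda}A_{m_{k-1}}&e^{\lambda}B_{m_{k-1}}\end{pmatrix}$$
are $q$-periodic in $k$ and have determinant $W$. By (\ref{eW}), $\|G_k^{\pm1}\|\le CK^3$. By Lemma \ref{lchain}, $G_{k+1}^{-1}\Mm(V_j(a_{m_k}))G_k={\rm diag}(e^\lambda,e^{-\lambda})$. Then (\ref{eVk}) gives
$$G_{k+1}^{-1}\Mm(V(\theta_k))G_k={\rm diag}(e^\lambda,e^{-\lambda})+o(1)$$
as $j\to\infty$, uniformly in $k$. These matrices preserve the cone $\{|v_2|\le|v_1|\}$, and on this cone they multiply $|v_1|$ by at least $e^\chi-o(1)$. So the exponent of the periodic orbit is at least $\chi-o(1)$. Its minimal period tends to infinity because $\rho$ is irrational. Hence $\liminf\Rc_j\ge e^\chi$.
\end{proof}

This completes the proofs of Theorems \ref{thex} and \ref{thholder}.

\subsection{Proof of Theorem \ref{thmain}}
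We proved (a)$\Rightarrow$(b) in subsection \ref{ssab}, and (b)$\Rightarrow$(c) is (F1).

For (b)$\Rightarrow$(d) we argue as in \cite[section 5]{AB}. If $\Lambda_n\ge1$ is the spectral radius of $Df^{q_n}$ at a point of period $q_n$, then $\Rc_n^{q_n}\le(2+2\Lambda_n)/4\le\Lambda_n$. So $\log\Rc_n$ is at most the top exponent of the periodic orbit. By (F3) and the upper semi-continuity of the top exponent with respect to the measure, $\limsup\log\Rc_n\le0$.

Conversely, if (a) fails, the map of Theorem \ref{thex} contradicts each of (b), (c) and (d).

\subsection{Proof of Corollary \ref{corexplicit}}
Lemma \ref{lcover} gives $Q_j\ge E_j$ for every irrational $\rho$, which proves the second assertion.

Let $q_n$ be the denominators of the convergents of $\rho$. If $q_n\le N<q_{n+1}$, then $\Psi(N)\le2q_{n+1}$. For a Brjuno number, $\log q_{n+1}=o(q_n)$, so $\Psi(N)\le e^N$ for $N$ large. Hence $E_j\le Q_j\le E_{2j+j_0}$ for some $j_0$. As $\alpha$ is non-increasing, the series $\sum\alpha(Q_j)$ and $\sum\alpha(E_j)$ converge or diverge together. This is the first assertion.

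For the third one, take $\alpha(1)=1$ and $\alpha=1/j$ on $(Q_{j-1},Q_j]$ for $j\ge1$.

\end{document}
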